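\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Sharp stability estimates for constant-coefficient hyperbolic boundary value problems without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu\`es, M\'etivier, Williams and Zumbrun proved that the uniform Lopatinski condition characterizes strong $L^2$ well-posedness for symmetric hyperbolic systems with constant coefficients. We determine what this condition gives for an arbitrary strongly hyperbolic system, with no assumption on symmetrizers or multiplicities. Let $m$ be the smaller of the numbers of incoming and outgoing characteristics. The Kreiss estimate holds with a loss of $\frac12-\frac1{2\kappa}$ derivatives between boundary and interior, where $\kappa=m$ if the two numbers agree, and $\kappa$ is the least odd integer $\ge m$ otherwise. For every signature this exponent is attained by a system in three space dimensions with complex coefficients and a constant boundary matrix. In particular, nothing is lost when $m\le1$. A local form of the argument gives a criterion for strong well-posedness that contains the symmetric case.
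\end{abstract}

\section{Introduction}

We study the half-space problem
\begin{equation}\label{hyp}
Lu:=\partial_tu+\sum_{k=1}^{d-1}A_k\partial_{y_k}u+B\partial_xu=f\quad(x>0),
\qquad \Gamma u|_{x=0}=g,
\end{equation}
where $A_k$ and $B$ are constant complex $n\times n$ matrices and $\det B\ne0$. Write $A(\eta)=\sum\eta_kA_k$ and $M(\eta,\xi)=A(\eta)+\xi B$.

\begin{defi}
$L$ is \emph{strongly hyperbolic} if, for all real $(\eta,\xi)$,
\begin{equation}\label{diag}
M(\eta,\xi)=\sum_{l=1}^n\lambda_l\Pi_l,\qquad \lambda_l\in\RR,\quad |\Pi_l|\le C,
\end{equation}
with complementary rank-one projectors $\Pi_l$ and a fixed constant $C$. The \emph{signature} $(n_+,n_-)$ of $L$ counts the positive and negative eigenvalues of $B$.
\end{defi}

No regularity of the $\Pi_l$ is required. Strong hyperbolicity is equivalent to $L^2$ well-posedness of the Cauchy problem \cite{KY,St}, so it is the natural minimal hypothesis here.

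On modes $e^{-izt+i\eta\cdot y}u(x)$, with $z=\tau+i\gamma$ and $\gamma>0$, the operator $-iL$ acts as
\[
L(\Lambda)=B(D_x-G(\Lambda)),\qquad G(\Lambda)=B^{-1}(z-A(\eta)),
\]
where $\Lambda=(z,\eta)$ and $D_x=-i\partial_x$. The matrix $G$ has no real eigenvalue. We call a complex number \emph{upper} or \emph{lower} according to the sign of its imaginary part. The decaying solutions of $L(\Lambda)u=0$ are those with $u(0)\in E(\Lambda)$, the spectral subspace of the upper eigenvalues of $G$. Its dimension is $n_+$. As in \cite{GMWZ}, $\Gamma$ may be a Fourier multiplier, given by a bounded continuous $n_+\times n$ matrix $\Gamma(\Lambda)$.

\begin{defi}
The problem $(L,\Gamma)$ satisfies the \emph{uniform Lopatinski condition} if $|v|\le C|\Gamma(\Lambda)v|$ for all $\Lambda$ and all $v\in E(\Lambda)$. For real $\kappa\ge1$, it is \emph{$\kappa$-stable} if, for all $\Lambda$ and all $u\in H^1(\RR_+)$,
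\begin{equation}\label{stab}
\alpha\|u\|^2+|u(0)|^2\le C\big(\alpha^{-1}\|L(\Lambda)u\|^2+|\Gamma(\Lambda)u(0)|^2\big),
\qquad \alpha=\gamma\Big(\frac\gamma{|\Lambda|}\Big)^{1-1/\kappa}.
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\RR_+)$.
\end{defi}

\begin{rem}
Clearly \eqref{stab} implies the uniform Lopatinski condition, and under that condition the transformed problem is uniquely solvable for each $\Lambda$. By Plancherel's theorem, \eqref{stab} gives well-posedness of \eqref{hyp} with a loss of $\frac12-\frac1{2\kappa}$ tangential derivatives from $g$ to $u$ and from $f$ to the trace. The loss is twice this from $f$ to $u$, and zero from $g$ to the trace. For $\kappa=1$, \eqref{stab} is the Kreiss estimate, which is equivalent to \emph{strong $L^2$ well-posedness}; see \cite[Section~1]{GMWZ}.
\end{rem}

Sufficiency of the uniform Lopatinski condition for the Kreiss estimate was proved in \cite{K} for strictly hyperbolic systems. It was extended to constant multiplicities in \cite{MO,M1}, and to certain variable multiplicities in \cite{MZ}. The main theorem of \cite{GMWZ} covers all Friedrichs symmetrizable systems with constant coefficients. Eller \cite{E} extended that theorem to characteristic boundaries and to weakened Lopatinski conditions. M\'etivier \cite{M2} treated, with variable coefficients, a class in which, roughly, each multiple characteristic is smoothly diagonalizable, totally incoming or totally outgoing. Without structural hypotheses, Hersh \cite{H} obtained well-posedness with some finite loss of derivatives. Mixed problems for strongly hyperbolic systems were also studied by Taniguchi \cite{T}. We have not been able to consult that paper in full, and it may overlap with special cases of our results.

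Our main result drops both symmetry and all conditions on multiplicities. Put $m=\min(n_+,n_-)$ and
\begin{equation}\label{kappa}
\kappa(n_+,n_-)=
\begin{cases}
m&\text{if }n_+=n_-,\\
2\lfloor m/2\rfloor+1&\text{if }n_+\ne n_-.
\end{cases}
\end{equation}

\begin{theo}\label{main}
Let $L$ be strongly hyperbolic, of signature $(n_+,n_-)$. Then $(L,\Gamma)$ is $\kappa(n_+,n_-)$-stable if and only if it satisfies the uniform Lopatinski condition. In particular, if $m\le1$, this condition is equivalent to strong $L^2$ well-posedness.
\end{theo}

\begin{theo}\label{sharp}
For every $d\ge3$ and every signature with $m\ge2$, there are a strongly hyperbolic $L$ of that signature and a constant matrix $\Gamma$ such that $(L,\Gamma)$ satisfies the uniform Lopatinski condition but is not $\kappa'$-stable for any $\kappa'<\kappa(n_+,n_-)$.
\end{theo}

The proof is local in frequency, and gives more in the case of no loss. A \emph{characteristic point} is a real $(\tau,\eta,\xi)\ne0$ such that $\tau$ is an eigenvalue of $M(\eta,\xi)$. Let $\Pi$ be its spectral projector. The \emph{normal speeds} at the point are the eigenvalues of $\Pi B\Pi$ on the range of $\Pi$, counted with multiplicity. For fixed $\eta$ the eigenvalues of $M$, being real, can be labelled analytically in $\xi$. The normal speeds are the slopes of the branches through the point.

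\begin{defi}
A characteristic point is \emph{almost one-sided} if its normal speeds are all positive with at most one exception, or all negative with at most one exception. It is \emph{symmetrizable} if, near $(\eta,\xi)$, the restriction of $M$ to the spectral subspace of the eigenvalues close to $\tau$ is Hermitian in some real-analytic basis.
\end{defi}

\begin{theo}\label{noloss}
Let $L$ be strongly hyperbolic, and suppose that every characteristic point is almost one-sided or symmetrizable. Then $(L,\Gamma)$ is strongly $L^2$ well-posed if and only if it satisfies the uniform Lopatinski condition.
\end{theo}

\begin{rem}
1. All characteristic points of a Friedrichs symmetrizable or constant-multiplicity system are symmetrizable. Theorem \ref{noloss} thus contains the theorem of \cite{GMWZ} and the constant-coefficient case of \cite{K,M1}. Symmetrizable points require only the energy method. The substance of the theorem lies in the almost one-sided points, where no continuous symmetrizer is assumed and the exceptional mode may be glancing to any order.

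2. There is no loss for any strongly hyperbolic system with $n\le3$. Nor is there any when all characteristic points are at most double and no double point has two zero speeds. One exception cannot be relaxed to two; see Remark \ref{four}.

3. The reduction in Section \ref{res} is a form of the principle of \cite{GMWZ} that estimates pass from one uniform Lopatinski boundary condition to any other. The main step, Lemma \ref{mult}, is inspired by the method of Leray and G\aa rding \cite{Le,G}, which takes an interlacing polynomial as multiplier and was used for scalar boundary problems by Sakamoto \cite{Sa}. Here we divide by such a polynomial, and its lower zeros govern the loss.
\end{rem}

\section{Resolvent equations}\label{res}

Let $G$ run through a family of matrices without real eigenvalues, with upper spectral subspaces $E$ and weights $\alpha>0$. Consider the estimates
\begin{align}
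\alpha\|u\|^2&\lesssim|u(0)|^2+\alpha^{-1}\|(D_x-G)u\|^2,\tag{I}\label{I}\\
\dist(u(0),E)^2&\lesssim\alpha^{-1}\|(D_x-G)u\|^2\tag{II}\label{II}
\end{align}
for $u\in H^1(\RR_+)$. They are preserved by direct sums and by similarities that are bounded together with their inverses. Let $G_-$ be the map induced by $G$ on $\CC^n/E\simeq E^\perp$.

\begin{lem}\label{red}
(i) Under the uniform Lopatinski condition, \eqref{stab} is equivalent to \eqref{I} and \eqref{II} together.

(ii) Estimate \eqref{II} is equivalent to $\alpha\int_\RR|(\xi-G_-)^{-1}|^2d\xi\lesssim1$, and follows from \eqref{I} for $G^*$.

(iii) The pair \eqref{I}, \eqref{II} holds for $G$ if and only if it holds for $G^*$.
\end{lem}

\begin{proof}
(i) We have $|u(0)|\lesssim|\Gamma u(0)|+\dist(u(0),E)$, so the pair implies \eqref{stab}. Conversely, \eqref{stab} contains \eqref{I}. It gives \eqref{II} once we subtract from $u$ the decaying homogeneous solution with the same value of $\Gamma u(0)$.

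(ii) If $\pi$ is the orthogonal projection on $E^\perp$, then
\[
\pi u(0)=-i\int_0^\infty e^{-ixG_-}\pi(D_x-G)u\,dx.
\]
So \eqref{II} says that $\alpha\int_0^\infty|e^{-ixG_-}|^2dx\lesssim1$. Now use Plancherel's theorem, and note that $G_-^*$ is the restriction of $G^*$ to its upper subspace $E^\perp$.

(iii) The pair amounts to three bounds. The first is $\alpha\|e^{ixG}v\|^2\lesssim|v|^2$ for $v\in E$, and the second is the same bound for $G^*$. The third is $\alpha\|(D_x-G)^{-1}\|\lesssim1$, the domain being defined by $u(0)\in E^\perp$. The adjoint of this operator is $D_x-G^*$ with $u(0)\in E$, so the list is symmetric in $G$ and $G^*$.
\end{proof}

Let $\tilde L$ have coefficients $-A_k^*,-B^*$. It is strongly hyperbolic, and its matrix $\tilde G(-\bar z,\eta)$ is $(B^*)^{-1}G(z,\eta)^*B^*$. Passing to $\tilde L$ exchanges $n_+$ and $n_-$, reverses the normal speeds, and preserves symmetrizability of a point.

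By homogeneity and compactness, it suffices to prove \eqref{I} and \eqref{II} for $\Lambda$ near a given $\Lambda_0$ with $|\Lambda_0|=1$ and $\gamma_0\ge0$, taking $\alpha=\gamma^{2-1/\kappa}$. There $G$ splits smoothly into blocks, one for each eigenvalue $\xi_0$ of $G(\Lambda_0)$. If $\xi_0\notin\RR$, the block satisfies both estimates even with $\alpha=1$. If $\xi_0\in\RR$, then $\gamma_0=0$ and $(\tau_0,\eta_0,\xi_0)$ is a characteristic point. For $\gamma>0$ the block then has constant numbers $m_\pm\le n_\pm$ of upper and lower eigenvalues.

\begin{prop}\label{local}
The block of a characteristic point satisfies \eqref{I} and \eqref{II} near $\Lambda_0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\kappa=1$ and the point is symmetrizable;
\item[(b)] $\kappa$ is an odd integer and $m_-\le\kappa$;
\item[(c)] $\kappa=1$, one normal speed vanishes and the others are positive;
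\item[(d)] $\kappa\ge2$ is an integer and $m_+,m_-\le\kappa$.
\end{enumerate}
\end{prop}

\section{Estimates near a characteristic point}

Regard $p=\det(M-z)$ and $R=(M-z)^{-1}$ as functions of $\xi$. By \eqref{diag},
\begin{equation}\label{R}
|R|\approx\max_l|\lambda_l-z|^{-1}\le1/\gamma\qquad(\xi\in\RR).
\end{equation}
Fix a small $r>0$. Take $\Lambda$ so close to $\Lambda_0$ that the zeros of $p$ in $|\xi-\xi_0|\le10r$ are the eigenvalues of the block and lie in $|\xi-\xi_0|<r/2$. Constants may depend on $r$. Let $P_+$ and $P_-$ be the monic polynomials formed with the upper and lower ones among these zeros. For a polynomial $P$ we write $\bar P(\xi)=\overline{P(\bar\xi)}$. Put $I_0=[\xi_0-r,\xi_0+r]$.

To prove \eqref{I}, take $u\in C_c^\infty([0,\infty))$ with values in the invariant subspace of the block, and let $f=L(\Lambda)u$. The transforms $\hat u=\int_0^\infty e^{-ix\xi}u\,dx$ and $\hat f$ are entire, and
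\begin{equation}\label{uhat}
\hat u=R(w+\hat f),\qquad w=-iBu(0).
\end{equation}
In the lower half-plane $|\hat f(\xi)|\le|2\im\xi|^{-1/2}\|f\|$. Hence, on any lower semicircle $\mathcal C$ with real centre and radius $\rho$,
\begin{equation}\label{arc}
\int_{\mathcal C}|\hat f|\,|d\xi|\lesssim\rho^{1/2}\|f\|.
\end{equation}
On $\RR\setminus I_0$ we have $|\hat u|\lesssim(|w|+|\hat f|)/(1+|\xi|)$, so only $\int_{I_0}|\hat u|^2$ matters.

\subsection{Symmetrizable points}

In case (a) there are analytic matrices $W$ and $M^\flat$, with $M^\flat$ Hermitian for real arguments, such that $v=W\hat u$ satisfies $(M^\flat-z)v=W(w+\hat f)$ and $|\hat u|\lesssim|v|+|w|+|\hat f|$ on $I_0$. Thus
\[
\gamma|v|^2=\im\,(Ww)^*W\hat u+\im\,(W\hat f)^*v .
\]
The function $(Ww)^*W\hat u$ extends holomorphically from $I_0$. We move its integral to the lower semicircle, where $R$ is bounded, and find by \eqref{arc} that it is $O(|w|^2+|w|\|f\|)$. The Cauchy--Schwarz inequality now gives \eqref{I}. The same argument applies to $\tilde L$, so \eqref{II} follows from Lemma \ref{red}(ii).

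\subsection{Rational functions}

In the other cases we use $\|R\hat f\|_{L^2}\lesssim\|f\|/\gamma$. It is then enough to show
\begin{equation}\label{goal}
\alpha\int_{I_0}|F|^2\lesssim|w|^2+\alpha^{-1}\|f\|^2
\end{equation}
for each component $F$ of $Rw$, say the first. All rational functions below have degree bounded in terms of $n$ and $\kappa$.

There is an interval $[a-h,a+h]\subset I_0$ such that
\begin{equation}\label{conc}
\int_{I_0}|F|^2\lesssim hN^2,\qquad N:=\min_{[a-h,a+h]}|F|\lesssim|w|/\gamma .
\end{equation}
Indeed, divide $I_0$ according to the nearest zero or pole $\omega$ of $F$. On each piece, every zero or pole $\omega'$ satisfies
\[
|\xi-\omega'|\approx|\xi-\re\omega|+|\im\omega|+|\omega-\omega'|.
\]
After boundedly many further divisions, $|F|\approx c|\xi-\re\omega|^k$ with $k\in\mathbb Z$ on each piece. Since $2k\ne-1$, a fixed fraction of the integral over a piece comes from a subinterval on which $|\xi-\re\omega|$ varies by a factor at most $2$. This gives \eqref{conc}.

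For a rational function $\Phi=c\prod(\xi-\omega)^{k_\omega}$, define its size at scale $s>0$ by
\[
[\Phi]_s=|c|\prod(s+|a-\omega|)^{k_\omega}.
\]
For a matrix take the largest size of an entry. The size is multiplicative, and changes by a bounded factor when $s$ does. For a polynomial it is comparable to $\max_k|\Phi^{(k)}(a)|s^k$. Given boundedly many functions, each interval $[s,8s/7]$ contains a \emph{good radius}: one whose circle about $a$ stays at distance $\gtrsim s$ from all their zeros and poles. On that circle $|\Phi|\approx[\Phi]_s$. In particular $N\lesssim[F]_h$.

\subsection{The multiplier}

Let $R^\#=(\overline{A(\eta)}+\xi\overline B-z)^{-1}$, with entrywise conjugation. For a constant matrix $T$ in a small fixed closed ball about $0$, put
\[
H=\tr(R+TR+\overline TR^\#),\qquad p_1=pH .
\]
Then $p_1$ is a polynomial in $(\xi,z)$, and for real $\xi$
\begin{equation}\label{H}
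H=\sum_l\frac{\theta_l}{\lambda_l-z},\qquad\theta_l=1+2\re\tr(T\Pi_l)\in[\tfrac12,\tfrac32].
\end{equation}
Thus $\im H>0$ on $\RR$, and $p_1$ has no real zero. Set
\[
H_1=-\frac{\partial_zp_1}{p_1}=\tr R-\frac{\partial_zH}H,
\]
where $T$ is held fixed in the differentiation.

We can choose $T$, depending on $\Lambda$ and $a$, so that
\begin{equation}\label{size}
[R]_s+[R^\#]_s+[H_1]_s\lesssim[H]_s\lesssim1/\gamma\qquad\text{for all }s>0.
\end{equation}
To see this, let $C_k=(pR)^{(k)}(a)$ for $0\le k<n$. The number $p_1^{(k)}(a)$ is a real-affine function of $T$ with complex-linear part $\tr(TC_k)$. The set where $|p_1^{(k)}(a)|<c|C_k|$ therefore lies in a slab of width $O(c)$. For a small fixed $c$ these slabs do not cover the ball, and any $T$ outside them gives $[R]_s\lesssim[H]_s$. On $\RR$ we have $|R^\#|+|H|\lesssim|R|\lesssim1/\gamma$ and $|\partial_zH|\lesssim|R|^2$. Evaluating at a real point of a good circle gives the rest of \eqref{size}.

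\begin{lem}\label{mult}
Let $F^\#$ and $\hat u_1$ be the first components of $R^\#\overline w$ and $\hat u$. For a large fixed $C_1$, the function
\[
\Phi=\frac{\hat u_1F^\#}{H}+C_1|w|^2H_1
\]
is such that $p_1\Phi$ is entire and, on $\RR$,
\begin{equation}\label{pos}
c\,\gamma|F|^2\le\im\Phi+C|\hat f|^2/\gamma .
\end{equation}
\end{lem}

\begin{proof}
We have $p_1\Phi=\hat u_1\,pF^\#-C_1|w|^2\partial_zp_1$, and $pF^\#$ is a polynomial.

Fix $\xi\in\RR$. Let $\Delta=\operatorname{diag}(\lambda_l)$ and $\cR=(\Delta-z)^{-1}$. Define vectors $e,\varphi,\psi\in\CC^n$ by
\[
e_l=\theta_l^{1/2},\qquad\varphi_l=\theta_l^{-1/2}(\Pi_lw)_1,\qquad\psi_l=\theta_l^{-1/2}(\Pi_l\hat f)_1 .
\]
Then $|\varphi|\lesssim|w|$, $|\psi|\lesssim|\hat f|$, and
\[
H=e^*\cR e,\quad F=e^*\cR\varphi,\quad F^\#=\varphi^*\cR e,\quad\hat u_1=e^*\cR(\varphi+\psi).
\]
Put $\cR_1=\cR-\cR ee^*\cR/H$. For every $v$ we have $\cR_1v\in e^\perp$ and $(\Delta-z)\cR_1v-v\in\CC e$. So $\cR_1$ is the resolvent of the Hermitian compression of $\Delta$ to $e^\perp$, extended by zero. It is therefore normal, and $\im\cR_1=\gamma\cR_1^*\cR_1$. Its trace is $H_1$, whence $\gamma|\cR_1\varphi|^2\le|\varphi|^2\im H_1$. Finally,
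\[
\im\frac{\hat u_1F^\#}H=\im\varphi^*(\cR-\cR_1)(\varphi+\psi)
\ge\frac\gamma2|\cR\varphi|^2-\frac{3\gamma}2|\cR_1\varphi|^2-\frac{|\psi|^2}\gamma .
\]
Since $|F|\lesssim|\cR\varphi|$, this proves \eqref{pos}.
\end{proof}

We shall integrate \eqref{pos} and move the contour downwards, so we need control of the lower zeros of $p_1$.

\begin{lem}\label{nozero}
In case (c), for $r$ small and $\Lambda$ near $\Lambda_0$, the polynomial $p_1$ has no lower zero in $|\xi-\xi_0|\le10r$, and $|H|\gtrsim1$ on the boundary circle. Both statements are uniform in $T$.
\end{lem}

\begin{proof}
Let $\lambda_1(\xi)$ be the branch with zero speed, at $\eta=\eta_0$. At $\Lambda_0$, formula \eqref{H} shows that $(\lambda_1-\tau_0)H$ is holomorphic at $\xi_0$, with value in $[\frac12,\frac32]$. It is affine in $T$, so for small $r$ its real part exceeds $\frac14$ in the disc for all $T$.

For $\Lambda$ near $\Lambda_0$, keep the same function $\lambda_1$ and consider $(\lambda_1-z)p_1/p$ on the boundary of the lower half-disc. On the arc its real part is bounded below by a positive constant. On the diameter it is the product of a lower and an upper number. So it avoids $(-\infty,0]$ and has winding number zero. The branches with positive speed contribute only upper roots, so $\lambda_1-z$ has $m_-$ zeros in the half-disc, as many as $p$. Hence $p_1$ has none.
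\end{proof}

\subsection{Cases (b) and (c)}

Write $\kappa=2j+1$. Let $\rho\le4r$ be the largest radius such that $p_1$ has at most $j$ lower zeros in $|\xi-a|<\rho$. We claim that
\begin{equation}\label{flat}
[H]_s\lesssim s^{-\kappa}\qquad(\rho\le s\le4r).
\end{equation}
This is clear if $\rho=4r$, which is always so in case (c). Otherwise there is a monic $Q_1$ of degree $j+1$ dividing $p_1$, with only lower zeros, all in $|\xi-a|\le\rho$. The function
\[
\Theta=\frac{P_-\bar P_-}{Q_1\bar Q_1}\,H
\]
is holomorphic in the closed lower half of $|\xi-a|\le8r$. It satisfies $\im\Theta\ge0$ on $\RR$ and $[\Theta]_r\lesssim1$. The minimum principle, applied with a good radius in $[7r,8r]$, gives $\im\Theta\ge-C$ in the disc with diameter $[a,a-7ir]$. Also $\Theta(a-is_0)$ is bounded for a good $s_0\in[3r,4r]$. By the Schwarz lemma, $|\Theta(a-is)|\lesssim1/s$ for $s\le4r$, and so $[\Theta]_s\lesssim1/s$. For $\rho\le s\le4r$ we have $[Q_1]_s\lesssim s^{j+1}$ and $[P_-]_s\gtrsim s^\kappa$. Therefore $[H]_s\lesssim s^{-1+2(j+1)-2\kappa}=s^{-\kappa}$, as claimed.

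Next we show that
\begin{equation}\label{key}
\gamma N^2h^\kappa\lesssim\mathcal E:=|w|^2+\|f\|^2/\gamma .
\end{equation}
If $\rho\le4h$, then $N\lesssim|w|[H]_{4h}\lesssim|w|h^{-\kappa}$, and \eqref{key} follows from $\gamma N\lesssim|w|$.

If $\rho>4h$, take a good radius $\rho'\in[\rho/4,\rho/2]$. Let $Q$ be the monic polynomial of degree $j$ whose zeros are the lower zeros of $p_1$ in $|\xi-a|<\rho$, completed by copies of $a$. Multiply \eqref{pos} by $Q\bar Q$ and integrate over $[a-\rho',a+\rho']$. The integral of $Q\bar Q\Phi$ can be moved to the lower semicircle. There $|\Phi|\lesssim[H]_\rho|w|(|w|+|\hat f|)$, by \eqref{uhat} and \eqref{size}. Using \eqref{arc}, then $[H]_\rho\lesssim1/\gamma$, then \eqref{flat}, we get
\begin{align*}
\gamma\int_{a-\rho'}^{a+\rho'}|QF|^2
&\lesssim\rho^{2j}\Big([H]_\rho\big(\rho|w|^2+\rho^{1/2}|w|\|f\|\big)+\|f\|^2/\gamma\Big)\\
&\lesssim\rho^\kappa[H]_\rho|w|^2+\|f\|^2/\gamma\lesssim\mathcal E .
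\end{align*}
Since $Q$ is monic, $\int_{a-h}^{a+h}|Q|^2\gtrsim h^\kappa$. This proves \eqref{key}.

Combining \eqref{key} with $N\lesssim|w|/\gamma$ gives
\[
\gamma hN^2\lesssim\mathcal E\min(h^{1-\kappa},h/\gamma)\le\mathcal E\,\gamma^{-1+1/\kappa}.
\]
By \eqref{conc} this implies \eqref{goal}, hence \eqref{I}.

For \eqref{II} we use Lemma \ref{red}(ii), applied to the block. Again only $I_0$ matters. There \eqref{R} and Cramer's rule give
\[
|(\xi-G_-)^{-1}|\lesssim\min(\gamma^{-1},|P_-|^{-1}).
\]
If $m_-\le\kappa$, use the first bound within distance $\gamma^{1/\kappa}$ of the zeros of $P_-$, and the second elsewhere. The integral of the square is then $O(\gamma^{-2+1/\kappa})$. This settles \eqref{II} in case (b), and also in case (d).

In case (c), Lemma \ref{nozero} shows that $-1/(P_-\bar P_-H)$ is holomorphic in the lower half of $|\xi-\xi_0|\le10r$ and bounded on the arc. On $\RR$ we have $\im(-1/H)\ge\gamma/\sum\theta_l$, by \eqref{H} and the Cauchy--Schwarz inequality. Cauchy's theorem gives $\gamma\int_{I_0}|P_-|^{-2}\lesssim1$, as required.

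\subsection{Case (d)}

It remains to prove \eqref{goal}. Let $I_1=[\xi_0-4r,\xi_0+4r]$. The function $P_+\bar P_+\tr R$ is holomorphic in the upper half-disc on $I_1$, and $\im\tr R\gtrsim\gamma|R|^2$ on $\RR$. Hence
\begin{equation}\label{PR}
\gamma\int_{I_1}|P_+|^2|R|^2\lesssim1 .
\end{equation}
Take $\omega=a+is$ with a good $s\in[h/2,h]$. Apply Cauchy's formula to $P_+F$ in the upper half-disc and to $P_+\hat u_1$ in the lower one, and subtract. By \eqref{uhat} and \eqref{arc},
\[
[P_+]_hN\lesssim|(P_+F)(\omega)|\lesssim|w|+\|f\|+\int_{I_1}\frac{|P_+||R||\hat f|}{|\xi-\omega|}\,d\xi .
\]
Put $\rho=\gamma^{1/(2\kappa+1)}$. By \eqref{PR}, the part $|\xi-\omega|\ge\rho$ of the integral is $O(\gamma^{-1/2}\rho^{-1}\|f\|)$. On the rest we use $|P_+(\xi)|\lesssim[P_+]_h(|\xi-\omega|/h)^\kappa$ and \eqref{R}, and obtain
\[
O\big([P_+]_hh^{-\kappa}\gamma^{-1}\rho^{\kappa-1/2}\|f\|\big).
\]
Now $\gamma^{-1}\rho^{\kappa-1/2}=\gamma^{-1/2}\rho^{-1}\lesssim\alpha^{-1/2}$, because $\frac12+\frac1{2\kappa+1}\le1-\frac1{2\kappa}$ for $\kappa\ge2$. Since $[P_+]_h\gtrsim h^\kappa$, we conclude that $Nh^\kappa\lesssim|w|+\alpha^{-1/2}\|f\|$. With $N\lesssim|w|/\gamma$ this gives
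\[
hN^2\lesssim(|w|^2+\alpha^{-1}\|f\|^2)\min(h^{1-2\kappa},h\gamma^{-2}).
\]
The minimum is at most $1/\alpha$. This completes the proof of Proposition \ref{local}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red} we need \eqref{I} and \eqref{II}, and we may assume $n_-\le n_+$. Apply case (d) to every real block if $n_+=n_-$ is even, and case (b) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noloss}]
Symmetrizable points fall under (a). At an almost one-sided point we may assume, by Lemma \ref{red}(iii) for its block, that at most one speed is nonpositive. If a speed vanishes we are in case (c). If not, then $m_-\le1$ and (b) applies with $\kappa=1$.
\end{proof}

\section{Extremal systems}

Fix an integer $\kappa\ge2$ and let $j=\lfloor\kappa/2\rfloor$. We construct a problem of signature $(\kappa,2j)$ in dimension $d=3$ that attains the exponent $\kappa$. It consists of a mode glancing to order $\kappa$, driven by $j$ slowly decaying modes.

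\subsection{The operator}

Write $\eta=(\sigma,\eps)$ and $\zeta_\pm=\xi\pm i\eps$. The unknown is $u=(v,\psi)$, where $v=(v_l)_{j+1-\kappa\le l\le j}$ and $\psi=(\psi_l)_{1\le l\le2j}$. Components outside these ranges are zero. Define
\begin{equation}\label{ex}
M=\begin{pmatrix}M_1&b\\0&M_2\end{pmatrix},\qquad
\begin{aligned}
(M_1v)_l&=\sigma\sgn(l)v_l+\zeta_+v_{l+1}+\zeta_-v_{l-1}+\delta^2\xi\,1_{\{l=-j\}}v_l,\\
(M_2\psi)_l&=\delta(a_l\zeta_+\psi_{l+1}+a_{l-1}\zeta_-\psi_{l-1}),\\
(b\psi)_l&=c_l\zeta_+\psi_{l+1}.
\end{aligned}
\end{equation}
Here $\delta>0$, $a_l>0$, $c_l\in\RR$ and $c_0=1$. The index $-j$ occurs only for odd $\kappa$. For real frequencies, $M_1$ and $M_2$ are Hermitian. If $\varrho=|\zeta_\pm|>0$, multiplying $v_l$ and $\psi_l$ by $(\zeta_+/\varrho)^l$ replaces $\zeta_\pm$ by $\varrho$. We call the result the real form.

Let $S_j$ be the matrix $M_1$ on the indices $-j,\dots,j$, without the $\delta^2$ term. Let $S_j'$ be obtained from it by deleting the index $-j$. In real form $S_j$ anticommutes with $v_l\mapsto(-1)^lv_{-l}$, so $\det S_j=0$. Expansion along the last row then gives $\det S_j'=(-\varrho^2)^j$, by induction. Hence
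\begin{equation}\label{det}
\det M_1=(\delta^2\xi)^{\kappa-2j}(-\zeta_+\zeta_-)^j .
\end{equation}
The coefficients $B_1,B_2$ of $\xi$ in $M_1,M_2$ have signatures $(\kappa-j,j)$ and $(j,j)$. For $\sigma=\pm1$ and small $(\xi,\eps)$, the matrix $M_1$ has a single small eigenvalue. By \eqref{det} it is
\begin{equation}\label{lambda}
\lambda=\lambda^0\cdot(1+O(|\xi|+|\eps|)),\qquad\lambda^0=C_\sigma\,\xi^{\kappa-2j}(\xi^2+\eps^2)^j,
\end{equation}
where $C_\sigma=\delta^2$ for odd $\kappa$ and $C_\sigma=-\sigma$ for even $\kappa$.

\begin{lem}\label{X}
The constants can be chosen so that $M_1X-XM_2=b$ has a solution $X(\eta,\xi)$ that is bounded and real-analytic on $\{\varrho>0\}$. The system \eqref{ex} is then strongly hyperbolic.
\end{lem}

\begin{proof}
Given $X$, the matrix $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ conjugates $M$ to $M_1\oplus M_2$, while $M$ is Hermitian for $\varrho=0$. So only $X$ has to be found.

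Take distinct $q_1,\dots,q_j>0$. Let $a_l$ be the Jacobi coefficients, and $\pi_l$ the monic orthogonal polynomials, of the uniform measure on $\{\pm q_k\}$. The eigenvalues of $M_2$ are $\pm\delta\varrho q_k$. In orthonormal eigenbases, the entries of $X$ are those of $b=O(\varrho)$ divided by differences of eigenvalues.

Suppose $\kappa$ is odd. Zero is a simple eigenvalue of $S_j$ whenever $(\sigma,\varrho)\ne0$, so the others have modulus $\gtrsim|\sigma|+\varrho$. For small $\delta$ the spectra of $M_1$ and $M_2$ are at distance $\gtrsim\delta\varrho$, and any choice of $c_1,\dots,c_j$ will do.

Suppose $\kappa$ is even. Then $M_1$ is independent of $\delta$ and invertible for $\varrho>0$. For small $\delta$ the two spectra can meet in $\{\varrho>0\}$ only through the eigenvalue \eqref{lambda}. For $\sigma=-1$ they meet transversally, at the $j$ points $\varrho_k\sim(\delta q_k)^{1/(2j-1)}$ where $\lambda=\delta\varrho q_k$. The case $\sigma=1$ is equivalent, since conjugation by $(-1)^l$ turns $M(\sigma,\varrho)$ into $-M(-\sigma,\varrho)$. As $\varrho\to0$ the gaps are $\gtrsim\delta\varrho$. It therefore suffices to make the relevant entry of $b$ vanish at each $\varrho_k$.

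For $\sigma=-1$ the eigenvector of $\lambda$ has components $\varrho^l(1+O(\varrho))$, $0\le l\le j$. The conditions are thus
\[
\sum_{l=0}^jc_l\,\varrho_k^l(1+O(\varrho_k))\frac{\pi_l(q_k)}{a_1\cdots a_l}=0,\qquad k=1,\dots,j .
\]
They can be solved with $c_0=1$, for small $\delta$, provided that
\[
\det\big(q_k^{\,l/(2j-1)}\pi_l(q_k)\big)_{k,l=1}^j\ne0 .
\]
Each $\pi_l(q_k)$ is a rational function of $q_1,\dots,q_j$. It is not identically zero, for otherwise, by symmetry, $\pi_l$ would have $2j>l$ zeros. The monomials $\prod_kq_k^{\,l_k/(2j-1)}$ belonging to different permutations $(l_k)$ are linearly independent over the rational functions. So the determinant does not vanish identically, and we choose the $q_k$ accordingly.
\end{proof}

From now on the constants in \eqref{ex} are fixed.

\subsection{Decaying solutions}

Let $v_\pm$ and $\psi_\pm$ denote the components of $v(0)$ and $\psi(0)$ in the positive and negative subspaces of $B_1$ and $B_2$. The energy identity for the two Hermitian blocks shows that $E(\Lambda)$ is described by
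\begin{equation}\label{graph}
\psi_-=K_2\psi_+,\qquad v_-=K_1v_++Z\psi_+,
\end{equation}
with $K_1,K_2$ uniformly bounded. We must locate the growth of $Z=Z(\Lambda)$.

\begin{lem}\label{away}
$Z$ is bounded near every $\Lambda_0$ with $\gamma_0\ge0$ and $(z_0,\eps_0)\ne0$.
\end{lem}

\begin{proof}
A decaying $\psi$ is a sum of integrals $\frac1{2\pi}\oint e^{ix\xi}\hat\psi\,d\xi$. These are taken over small fixed circles about the zeros of $\det(M_2-z)$, at $\Lambda_0$, in the closed upper half-plane. At a real zero $\varrho>0$, so $X$ is holomorphic nearby; put $Y=X$ on that circle. On the other circles put $Y=(M_1-z)^{-1}b$. Then $v=-\sum\frac1{2\pi}\oint e^{ix\xi}Y\hat\psi\,d\xi$ completes $\psi$ to a decaying solution, and $|v(0)|\lesssim|\psi(0)|$.
\end{proof}

Now let $\sigma=\pm1$ and $(z,\eps)\to0$; the symbol $o(1)$ refers to this limit. Let $P$ be the monic polynomial formed with the $j$ lower zeros $\nu$ of $\det(M_1-z)$. They solve $\lambda=z$, so by \eqref{lambda}
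\begin{equation}\label{nu}
|\nu|+|\eps|\approx s:=|\eps|+|z|^{1/\kappa},\qquad\text{and}\qquad s^j\ge|z|^{1/2}.
\end{equation}
Let $\ell(\xi)$ be the analytic left eigenvector of $M_1$ for $\lambda$, with $\ell_0=1$. For $0\le k<j$, define $(\cJ v)_k$ as the coefficient of $\xi^{j-1-k}$ in $i\ell(\xi)B_1v$ at $(\sigma,\eps)=(1,0)$.

For a decaying solution, \eqref{uhat} gives $(\lambda-z)\ell\hat v=\ell(w'-b\hat\psi)$, where $w'$ is the first block of $w$. The right side thus vanishes at the zeros of $P$, with multiplicity. Multiply it by $(\xi-i\eps)^k/P$ and integrate over a small fixed circle about $0$. On that circle $P\to\xi^j$ and $w'-b\hat\psi=-iB_1v(0)+o(1)|\psi(0)|$. At $\eps=0$ the vector $\ell$ depends only on $\xi/\sigma$. The residue theorem yields
\begin{equation}\label{rel}
\sigma^{j-1-k}(\cJ v(0))_k+o(1)|u(0)|=\Sigma_k:=\sum_{\text{poles of }\hat\psi}\operatorname{Res}\frac{(\xi-i\eps)^k\,\ell\,b\,\hat\psi}{P}.
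\end{equation}

Let $G_1$ be the matrix $G$ of the first block at $(z,\sigma,\eps)=(0,1,0)$. There $\ell B_1(\xi-G_1)=O(\xi^\kappa)$, so the first $\kappa$ Taylor coefficients of $\ell B_1$ form a Jordan chain. Hence $G_1^{\kappa-1}\ne0$ and $\cJ$ is onto. Taking $\psi=0$ in \eqref{rel} shows that $\ker\cJ$ contains a limit of the graphs of $K_1$, and by dimension it equals that limit. So \emph{$\cJ$ is invertible on the negative subspace of $B_1$}.

We estimate $\Sigma_k$ in three regimes.

\medskip\noindent\emph{1. $|z|\ge|\eps|^{3/2}$.} The poles of $\hat\psi$ lie inside a circle of radius $C(|z|+|\eps|)=o(s)$, on which $|b\hat\psi|\lesssim|\psi_+|$. By \eqref{nu},
\[
|\Sigma_k|\lesssim(|z|+|\eps|)|z|^{-1/2}|\psi_+|=o(1)|\psi_+| .
\]

In the other two regimes $|z|\le|\eps|^{3/2}$. We then integrate over the circle of centre $i|\eps|$ and radius $|\eps|/2$, on which $|P|\approx s^j$. At $z=0$ the roots of $\det M_2$ are $\pm i\eps$, which are nonreal. By scaling, $b\hat\psi$ therefore differs on this circle by $O(|z/\eps|)|\psi_+|$ from its value for $z=0$ and the same $\psi_+$.

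\medskip\noindent\emph{2. $|z|\le|\eps|^{3/2}$ and $\eps<0$.} The operator $D_x-i\eps$ is injective on decaying functions. At $z=0$ the equations thus force $\psi_l=0$ for odd $l$, and $(D_x+i\eps)^{l/2}\psi_l=0$ for even $l$. On the other hand,
\[
\zeta_+\ell_{l-1}+(\sigma-\lambda)\ell_l+\zeta_-\ell_{l+1}=0\quad(1\le l\le j),\qquad\ell_{j+1}=0 .
\]
By downward induction $\ell_l$ is an analytic multiple of $\zeta_+\ell_{l-1}$, hence of $\zeta_+^l$. So $\ell b\hat\psi$ has no pole when $z=0$, and $|\Sigma_k|\lesssim|z|s^{-j}|\psi_+|=o(1)|\psi_+|$.

\medskip
In regimes 1 and 2, \eqref{rel} with $v_+=0$ shows that $Z$ is bounded.

\medskip\noindent\emph{3. $|z|\le\eps^{3/2}$ and $\eps>0$.} Consider first $(z,\eps)=(0,1)$. Now $D_x+i$ is injective, so the even components of a decaying $\psi$ vanish and $\psi_1$ determines the odd ones. Moreover $e^x\psi_1$ is a polynomial of degree less than $j$. Thus
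\[
(\xi+i)\hat\psi_1=\text{const}+\sum_{k=0}^{j-1}\beta_k(\xi-i)^{-k-1}
\]
defines a fixed isomorphism $\psi_+\mapsto\beta\in\CC^j$. Substitute $\xi=\eps\xi'$ in $\Sigma_k$. Then $\ell_l\to0$ for $l\ne0$, and $P(i\eps)/P(\eps\xi')$ is bounded, holomorphic in $|\xi'-i|\le\frac12$ and equal to $1$ at $i$. Therefore
\begin{equation}\label{tri}
\Sigma_k=\frac{\eps^{k+1}}{P(i\eps)}\Big(\beta_k+\sum_{k'>k}O(1)\beta_{k'}+o(1)|\beta|\Big).
\end{equation}

In this regime $Z$ may be unbounded. The next lemma restricts the directions in which it grows.

\begin{lem}\label{phase}
For fixed $\sigma$, as $(z,\eps)\to0$ with $\eps>0$, the limit points of $\arg P(i\eps)$ lie in a closed arc of length $\pi/2$.
\end{lem}

\begin{proof}
Up to a constant, $\arg P(i\eps)$ equals $\vartheta_-=\sum_\nu\arg(\eps+i\nu)$.

We first replace $\lambda$ by $\lambda^0$. Pass to a subsequence on which $\eps/s$ and $z/s^\kappa$ converge. In the variable $\xi/s$, the functions $s^{-\kappa}(\theta\lambda+(1-\theta)\lambda^0-z)$, $0\le\theta\le1$, have no real zeros and converge to one polynomial of degree $\kappa$. The number of lower zeros near each of its roots is thus independent of $\theta$. Since $|\eps+i\nu|\approx s$, the replacement changes $\vartheta_-$ by $o(1)$.

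Put $\vartheta_+=\sum_\mu\arg(\eps-i\mu)$, the sum being over the upper zeros of $\lambda^0-z$. Poisson's formula gives
\begin{equation}\label{sum}
\vartheta_-+\vartheta_+=\text{const}+\frac1\pi\int_\RR\arg(\lambda^0-z)\frac{\eps\,d\xi}{\xi^2+\eps^2},\qquad\arg(\lambda^0-z)\in(-\pi,0).
\end{equation}
If $\kappa$ is even, then $\lambda^0$ is even, so $\vartheta_+=\vartheta_-$ and we are done.

If $\kappa$ is odd, then $\lambda^0$ is odd and increasing, and the constant in \eqref{sum} is $\pi/2$. We show that $|\vartheta_-|\le\pi/4$. By symmetry we may assume $\re z\ge0$. Pairing $\xi$ with $-\xi$ in \eqref{sum} gives $-\pi/2\le\vartheta_-+\vartheta_+\le0$. Next we use the identity
\[
\frac1\pi\int_0^\infty\log\Big|\frac{\xi+\omega}{\xi-\omega}\Big|\frac{\xi\,d\xi}{\xi^2+\eps^2}=\arctan\frac{\re\omega}{\eps+|\im\omega|},
\]
which is checked by differentiating in $\re\omega$. Summing it over all zeros of $\lambda^0-z$ gives
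\[
\vartheta_--\vartheta_+=\frac1\pi\int_0^\infty\log\Big|\frac{\lambda^0+z}{\lambda^0-z}\Big|\frac{\xi\,d\xi}{\xi^2+\eps^2}.
\]
The logarithm is nonnegative, and $\xi\,d\xi/(\xi^2+\eps^2)\le d\lambda^0/\lambda^0$. The same identity with $\eps=0$ now gives $0\le\vartheta_--\vartheta_+\le\pi/2$. Adding the two pairs of inequalities finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\emph{The boundary condition.} For a constant $\chi\in\CC\setminus\{0\}$, put
\[
\Gamma u(0)=\big(v_+,\ \beta-\chi\cJ v_-\big).
\]
We identify $\psi_+$ with $\beta$ through the fixed isomorphism above, so $\Gamma$ is a constant matrix. The uniform Lopatinski condition holds as soon as $(I-\chi\cJ Z)^{-1}$ is uniformly bounded. Indeed, \eqref{graph} then bounds $\beta$ by $|\Gamma u(0)|$, and the second component of $\Gamma$ then bounds $v_-$.

By Lemma \ref{phase} we can fix $\arg\chi$ so that the argument of $\chi/P(i\eps)$ does not accumulate at $0$ when $\sigma=1$, nor at $0$ or $\pi$ when $\sigma=-1$. This excludes only three arcs of length $\pi/2$. We claim that every small $\chi$ with this argument works.

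If not, there are sequences $\chi\to0$, $\Lambda$ and $\beta$, with $|\beta|=1$ and $\beta-\chi\cJ Z\beta\to0$. Then $\chi Z\beta$ is bounded and $|Z|\to\infty$. By Lemma \ref{away} and the above, after rescaling and passing to a subsequence, we are in regime 3 with fixed $\sigma$, and $\beta\to\beta^*$. Let $k$ be the largest index with $\beta_k^*\ne0$. Apply \eqref{rel} and \eqref{tri} to the solution with $v_+=0$, and multiply by $\chi$. Since $\chi u(0)$ is bounded, we find
\[
\frac{\chi\,\eps^{k+1}}{P(i\eps)}\longrightarrow\sigma^{j-1-k}.
\]
This contradicts the choice of $\arg\chi$.

\medskip\noindent\emph{The loss.} Take $\sigma=1$, $z=i\eps^\kappa$ and $\eps\to0^+$. Then $|P(i\eps)|\approx\eps^j$, so \eqref{rel} and \eqref{tri} give $|\psi(0)|\lesssim|v(0)|$ on $E(\Lambda)$. Since $\dim E(\Lambda)=\kappa$, we may prescribe $v(0)$. Fix it with $G_1^{\kappa-1}v(0)\ne0$. As $G\to G_1\oplus0$, the resulting decaying solutions satisfy
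\[
|u(0)|\lesssim1,\qquad|\partial_x^{\kappa-1}u(0)|=|G^{\kappa-1}u(0)|\gtrsim1 .
\]
All eigenvalues of $G$ are $O(\eps)$. By the Cayley--Hamilton theorem, the components of $U(x)=u(x/\eps)$ solve a monic scalar differential equation of order $n$ with bounded coefficients. Hence $|U^{(\kappa-1)}(0)|\lesssim\|U\|_{L^2(0,1)}$, which gives
\[
\|u\|^2\gtrsim\eps^{1-2\kappa}=\gamma^{-2+1/\kappa}.
\]
As $|\Lambda|\approx1$, the problem is not $\kappa'$-stable for any $\kappa'<\kappa$.

\medskip\noindent\emph{Other signatures.} Let $n_+\ge n_-\ge2$ and $\kappa=\kappa(n_+,n_-)$. By \eqref{kappa}, $\kappa\le n_+$ and $2j\le n_-$. We reach the signature $(n_+,n_-)$ by adding uncoupled equations $\partial_t\pm\partial_x$ and prescribing the incoming unknowns. For $n_+<n_-$, pass to $\tilde L$ with $\ker\tilde\Gamma=(B\ker\Gamma)^\perp$. Its upper subspace is $(BE)^\perp$, so the uniform Lopatinski condition persists. By Lemma \ref{red}, so does the failure of $\kappa'$-stability. For $d>3$, take the remaining $A_k$ to be zero. \qed

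\begin{rem}\label{four}
For $\kappa=2$ one may take
\[
M=\begin{pmatrix}0&\zeta_+&\zeta_+&0\\ \zeta_-&\sigma&0&-\zeta_+\\0&0&0&\zeta_+\\0&0&\zeta_-&0\end{pmatrix},
\qquad X=\begin{pmatrix}0&-\zeta_+/\zeta_-\\0&0\end{pmatrix}.
\]
Every characteristic point is symmetrizable except the triple points $\tau=\eps=\xi=0$, where the normal speeds are $-1,0,1$. Thus Theorem \ref{noloss} becomes false if two exceptional speeds are allowed.
\end{rem}

\section{Real and variable coefficients}

The systems \eqref{ex} have complex coefficients. Separating real and imaginary parts gives real problems with the same loss and twice the signature. Losses arbitrarily close to $\frac12$ therefore occur for real systems as well. We have not determined whether \eqref{kappa} is optimal among real systems of a prescribed signature.

The restriction to constant coefficients cannot simply be removed. M\'etivier \cite{M2} showed that for variable coefficients the uniform Lopatinski condition need not give well-posedness in Sobolev spaces, even when the system is symmetric.

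\end{document}
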